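\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\tv}{d_{\rm TV}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\Exp}{{\rm E}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cC}{{\cal C}}

\title{Testing Monotonicity of Distributions over Hypergrids\\ Using Interval and Box Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many conditional samples are needed to test whether a distribution over the grid $[n]^d$ is monotone or $\eps$-far from monotone. When the tester may condition on boxes, that is, on products of intervals, the answer is $\tilde\Theta((d+\sqrt d\log n)/\eps^2)$. When it may condition on products of arbitrary sets, the answer is $\tilde\Theta(d/\eps^2)$, whatever the value of $n$. The hidden factors are polylogarithmic in the bounds themselves. Nearly tight bounds were previously known for the hypercube, $n=2$. For interval samples on the line, the known bounds were $\tilde O(\log^5 n/\eps^4)$ and $\Omega(\log n/\log\log n)$, and we replace them by $\tilde O(\log n/\eps^2)$ and $\Omega(\log n/\eps^2)$.
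\end{abstract}

\section{Introduction}

Suppose that we have access to an unknown distribution $p$ over a $d$-dimensional grid of side $n$, and we would like to know whether it is \emph{monotone}: does the probability of a point never go up when one of its coordinates is increased? With ordinary samples this takes $\Omega(n^{d/2})$ observations~\cite{BKR}. Far fewer may suffice if we can choose a set $T$ and receive a sample of $p$ conditioned on $T$. How many fewer depends on the sets we may choose, and we study two natural families.
\begin{itemize}
\item \textbf{Box Samples}: The set is $T=T_1\times\dots\times T_d$, where every $T_i$ is an interval. For $d=1$ these are the interval samples of Canonne, Ron and Servedio~\cite{CRS}.
\item \textbf{Product-Set Samples}: The set is again $T_1\times\dots\times T_d$, but the $T_i$ are arbitrary. This is the strong form of subcube conditioning~\cite{BC,AFL}.
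\end{itemize}
A box sample corresponds to drawing a random record from a table after placing a range condition on each attribute.

The two extremes of the problem have been studied separately. For $d=1$, Canonne~\cite{Can} gave a tester that uses $\tilde O(\log^5 n/\eps^4)$ interval samples, which left a polynomial gap in $\log n$ from the lower bound of~\cite{CRS}. For $n=2$, where the two families coincide, Chakrabarty, Chen, Ristic, Seshadhri and Waingarten~\cite{CCRSW} proved that the complexity is $\tilde\Theta(d/\eps^2)$. We close the gap on the line and find the complexity for all $n$ and $d$.

\subsection{Precise Problem Definition}

We write $[n]=\{0,\dots,n-1\}$, where $n\ge2$. A function $g$ on $[n]^d$ is \emph{monotone} if $g(x)\ge g(y)$ whenever $x_i\le y_i$ for all $i$. A distribution is \emph{$\eps$-far} from monotone if its total variation distance $\tv$ from every monotone distribution is at least $\eps$. A \emph{monotonicity tester} receives $n$, $d$ and $\eps\in(0,1]$. It must accept a monotone $p$, and reject a $p$ that is $\eps$-far from monotone, with probability at least $2/3$ in each case. Uniformity testers are defined analogously.

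The tester may choose its sets adaptively, and its complexity is the largest number of samples it takes. We denote by $p_T$ the distribution $p$ conditioned on $T$. If $p(T)=0$ the answer is arbitrary; our algorithms never ask for such a set. The notations $\tilde O(f)$ and $\tilde\Omega(f)$ hide factors polylogarithmic in $f$. In our bounds they may therefore hide powers of $\log\log n$, but never a factor of $\log n$. Logarithms are in base~2, except in the Kullback--Leibler divergence $\KL$. The norm $\|\cdot\|$ is Euclidean, and $t_+=\max\{t,0\}$.

\subsection{Our Results}

Our main result, Theorem~\ref{thm:box}, is that the complexity of testing monotonicity with box samples is
\[
\tilde\Theta\left(\frac{d+\sqrt d\,\log n}{\eps^2}\right).
\]
Thus the costs of the two extremes, $d$ for the hypercube and $\log n$ for the line, do not multiply. As long as $n\le 2^{\sqrt d}$, the grid is essentially no harder than the hypercube.

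The second term is the price of testing \emph{uniformity} with box samples, for which we also obtain nearly tight bounds. Our lower bound for this term has no hidden factors. Already for $d=1$ it improves the bound $\Omega(\log n/\log\log n)$ of~\cite{CRS} to $\Omega(\log n/\eps^2)$.

With product-set samples the dependence on $n$ disappears, and the complexity is $\tilde\Theta(d/\eps^2)$ (Theorem~\ref{thm:prod}). For both families, the lower bound $\tilde\Omega(d/\eps^2)$ is inherited from~\cite{CCRSW}. Table~\ref{tab} summarizes the bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Sets allowed} & & \textbf{Earlier work} & \textbf{This work}\\
\hline
Intervals ($d=1$) & UB & $\tilde O(\log^5n/\eps^4)$ \cite{Can} & $\tilde O(\log n/\eps^2)$\\
 & LB & $\Omega(\log n/\log\log n)$ \cite{CRS} & $\Omega(\log n/\eps^2)$\\
\hline
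Boxes & UB & $\tilde O(d/\eps^2)$ for $n=2$ \cite{CCRSW} & $\tilde O((d+\sqrt d\log n)/\eps^2)$\\
 & LB & $\tilde\Omega(d/\eps^2)$ \cite{CCRSW} & $\Omega(\sqrt d\log n/\eps^2)$\\
\hline
Product sets & UB & $\tilde O(d/\eps^2)$ for $n=2$ \cite{CCRSW} & $\tilde O(d/\eps^2)$ for all $n$\\
 & LB & $\tilde\Omega(d/\eps^2)$ \cite{CCRSW} & \\
\hline
\end{tabular}
\caption{\small Upper bounds (UB) and lower bounds (LB) for testing monotonicity. The lower bound of~\cite{CRS} is stated for uniformity, and carries over by a reduction from~\cite{BKR}.}\label{tab}
\end{table}

\subsection{Discussion and Techniques}

The outline of our tester is the one used on the line in~\cite{Can}. Following Birg\'e~\cite{Bir}, we cut the domain into cells on which every monotone distribution is almost flat. We then check that $p$ is almost flat on the cells, and that its flattening is monotone. There are exponentially many cells in $d$, and both checks have to avoid paying for their number.

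For the first check we reveal the binary digits of a sample, one scale after another, and within each scale in random order. This gives a nested sequence of boxes. We show that if $p$ is not flat, then in a typical box of the sequence the digits of the current scale have a mean vector of noticeable length. A single sample gives information on all these digits at once, which is why a scale costs $\sqrt d$ rather than $d$.

For the second check we work with the square root of the flattened distribution. Its squared Euclidean distance from monotonicity is at most the \emph{sum} of the corresponding quantities along the $d$ axes. Along one axis, the distance can be charged to comparisons between adjacent intervals of similar length. Each point takes part in few of these comparisons, so no factor of $\log n$ is lost.

For the lower bound we perturb the uniform distribution slightly in every coordinate and at every scale. The danger is that a short interval across a coarse boundary sees the perturbations of many scales added together. We prevent this by splitting each interval into four and perturbing only the two middle quarters. Every interval can then be handled by a constant expected number of samples from nodes of the resulting tree.

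\subsection{Related Research}

Testing monotonicity of distributions from ordinary samples goes back to Batu, Kumar and Rubinfeld~\cite{BKR}; see~\cite{ADK} for hypergrids. Conditional sampling was introduced in~\cite{CFGM,CRS}. On the line with unrestricted sets, the complexity of testing monotonicity does not depend on $n$~\cite{Can,Nar}. With interval samples, Adar, Fischer and Levi~\cite{AFL} test uniformity, and even equivalence, using $\tilde O(\log n/\eps^2)$ samples. Chen and Marcussen~\cite{CM} test uniformity over hypergrids when each coordinate must be either fixed or left free. In that model the complexity is polynomial in $n$.

Several of our tools come from earlier work. Decomposing a global quantity along a nested sequence of intervals or sub-grids, one ratio at a time, appears in~\cite{CRS,RT}, and chain rules for distances are used in~\cite{BC,AFL}. Reducing uniformity on the hypercube to mean testing under random restrictions is due to Canonne, Chen, Kamath, Levi and Waingarten~\cite{CCKLW}, and we use their mean tester. Their analysis rests on Pisier's inequality. Ours rests on a stopped chain rule, which adds up over the scales.

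Our second check extends the edge tester of~\cite{CCRSW}, which was analyzed by a directed Talagrand inequality. The inequality we use in its place, Lemma~\ref{lem:tensor}, is closest to the directed $L^2$ Poincar\'e inequalities of Ferreira Pinto Jr.~\cite{Fer} for the solid cube and of Fei and Ferreira Pinto Jr.~\cite{FF} for the hypercube. Its proof shares their idea of descending along an energy that measures the violations.

\subsection{Further Research}
\begin{enumerate}
\item Our bounds match up to polylogarithmic factors. For constant $\eps$, do $O(\log n)$ interval samples suffice on the line, or is a power of $\log\log n$ necessary?
\item Our testers condition on cells. What is the complexity of testing monotonicity over $[n]^d$ when each coordinate must be fixed or left free?
\item How many box samples are needed to \emph{estimate} the distance from monotonicity?
\end{enumerate}

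\section{Box Samples}\label{sec:box}

Throughout, $\eps_0>0$ is a sufficiently small absolute constant.

\begin{thm}\label{thm:box}
For distributions over $[n]^d$ and testers that use box samples:
\begin{enumerate}
\item\label{it:ub} There is a monotonicity tester of complexity $\tilde O((d+\sqrt d\log n)/\eps^2)$.
\item\label{it:lbd} For $\eps\le\eps_0$, every monotonicity tester has complexity $\tilde\Omega(d/\eps^2)$. This holds for product-set samples as well.
\item\label{it:lbn} For $\eps\le\eps_0$ and $n\ge4$, every monotonicity tester has complexity $\Omega(\sqrt d\log n/\eps^2)$.
\item\label{it:unif} For $\eps\le\eps_0$ and $n$ a power of $4$, the complexity of testing uniformity is $\tilde O(\sqrt d\log n/\eps^2)$ and $\Omega(\sqrt d\log n/\eps^2)$.
\end{enumerate}
\end{thm}

We prove Item~\ref{it:ub} in Subsections~\ref{sub:cells}--\ref{sub:tester} and the other items in Subsection~\ref{sub:lb}. We begin with two general observations.

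\paragraph{On the side length.}
If $n'\le n$, then a monotonicity tester for $[n]^d$ gives one for $[n']^d$ with the same complexity, for either family of sets. We extend $p$ by zeros and intersect each requested set with $[n']^d$. The extension of a monotone distribution is monotone. Conversely, let $\nu$ be a monotone distribution on $[n]^d$, and let $\nu'$ be $\nu$ conditioned on $[n']^d$, which has positive probability. Then $\nu'$ is monotone and $\nu'\ge\nu$ on $[n']^d$, so
\[
\tv(p,\nu)=\sum_x(p(x)-\nu(x))_+\ \ge\ \sum_x(p(x)-\nu'(x))_+=\tv(p,\nu').
\]
Hence the extension of an $\eps$-far distribution is $\eps$-far. In the upper bounds we may therefore assume that $n$ is a power of $2$.

\paragraph{On the structure of our tests.}
Each of our two checks repeats an \emph{experiment}. The experiment uses one sample of $p$ to select a local \emph{instance}, which has an unknown \emph{value} $V$. Some instances are designated \emph{clean}. The next lemma is Levin's work investment strategy (see~\cite{Gol}).

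\begin{lem}\label{lem:levin}
Let $M\ge1$ and suppose that always $0\le V\le M$. Suppose that for each $a\in(0,M]$ there is a procedure, using $O(M/a)$ samples, that accepts a clean instance and rejects an instance with $V\ge a$, each with probability at least $2/3$. Then for every $\eta\in(0,1]$ there is a test, using $O((M/\eta)\log^3(2M/\eta))$ samples, that accepts with probability at least $0.9$ if the instance is always clean, and rejects with probability at least $0.9$ if $\Exp[V]\ge\eta$.
\end{lem}

\begin{proof}
Let $m=\lceil\log(2M/\eta)\rceil$ and $a_j=M2^{-j}$ for $1\le j\le m$, so that $\eta/4<a_m\le\eta/2$. We have $V\le\eta/2+\sum_j2a_j\mathbf 1[V\ge a_j]$. Thus, if $\Exp[V]\ge\eta$, then $\Pr[V\ge a_j]\ge\eta/(4ma_j)$ for some $j$.

For every $j$, draw $t_j=\lceil12ma_j/\eta\rceil$ independent instances and run the procedure on each of them with $a=a_j$. Use majority votes to reduce each error probability to $1/(20t)$, where $t=\sum_jt_j=O(mM/\eta)$. Reject if some instance is rejected. All the votes are correct with probability at least $19/20$. If $\Exp[V]\ge\eta$, then for the above $j$ the probability of drawing no instance with $V\ge a_j$ is at most $e^{-3}<1/20$. The cost is $\sum_jt_j\cdot O((M/a_j)\log t)=O(m^3M/\eta)$.
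\end{proof}

\subsection{Partitioning into Cells}\label{sub:cells}

Let $R=2^r$, where the integer $r\ge0$ is chosen later. Let $G_0=[0,R)$ and $G_j=[2^{j-1}R,2^jR)$ for $j\ge1$. Cut each $G_j$ into $R$ intervals of equal length. Those contained in $[n]$ are the \emph{cells}, and we number them $0,1,2,\dots$ from left to right. The cells are dyadic intervals that partition $[n]$. Those in $G_0$ and $G_1$ are single points. Let $\bar p$ be obtained from $p$ by spreading the probability of each product of $d$ cells uniformly over it. The following is a form of Birg\'e's lemma~\cite{Bir}.

\begin{lem}\label{lem:birge}
If $p$ is monotone then $\tv(p,\bar p)\le d/R$.
\end{lem}

\begin{proof}
Let $f\ge0$ be non-increasing on $[n]$. Replacing $f$ by its average on a cell $C$ changes it by at most $|C|(f(\min C)-f(\max C))$ in $\ell_1$. For $j\ge2$, the total change in $G_j$ is therefore at most $2^{j-1}f(\min G_j)$. Since $|G_{j-1}|=2^{j-2}R$, this is at most $(2/R)\sum_{x\in G_{j-1}}f(x)$. So averaging on all the cells changes $f$ by at most $(2/R)\|f\|_1$.

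Let $A_i$ average over cells in coordinate $i$. Applying the above to every line in direction $i$ gives $\|p-A_ip\|_1\le2/R$. Each $A_i$ is a linear contraction in $\ell_1$ and $\bar p=A_1\cdots A_dp$. Hence $\|p-\bar p\|_1\le\sum_i\|p-A_ip\|_1\le2d/R$.
\end{proof}

\subsection{Testing Flatness within the Cells}\label{sub:flat}

We describe this test in a form that will also serve in Section~\ref{sec:prod}. A \emph{code $\cC$ of depth $\ell\ge1$} consists of a partition of $[n]$ for each coordinate, together with a bijection from each part to $\{\pm1\}^\kappa$ for some $0\le\kappa\le\ell$ that may depend on the part. The image of an element is its \emph{name}. A \emph{prefix set} is a product $T_1\times\dots\times T_d$ in which each $T_i$ consists of the elements of one part whose names begin with a given string. Let $p^\cC$ be obtained from $p$ by spreading the probability of each product of parts uniformly over it.

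\begin{lem}\label{lem:flat}
Let $\cC$ be a random code of depth $\ell$, drawn from a known distribution, and let $\gamma\in(0,1]$. There is a test that takes $q=\tilde O(\ell\sqrt d/\gamma^2)$ samples, each either ordinary or conditioned on a prefix set, where $q$ depends only on $d$, $\ell$ and $\gamma$, such that:
\begin{enumerate}
\item If $\Exp_\cC[\tv(p,p^\cC)]\ge\gamma$, then the test rejects with probability at least $0.9$.
\item If a distribution $p'$ satisfies $(p')^\cC=p'$ for every outcome of $\cC$, then the test accepts $p$ with probability at least $0.9-2q\cdot\tv(p,p')$.
\end{enumerate}
\end{lem}

We use the following mean tester. It is the theorem of~\cite{CCKLW} with their distance parameter set to $z/\sqrt j$.

\begin{fact}[\cite{CCKLW}]\label{fact:mean}
Let $0<z\le\sqrt j$. Given $O(\sqrt j/\min\{z^2,z\})$ independent samples of an arbitrary distribution over $\{\pm1\}^j$, one can distinguish, with probability at least $2/3$, between the uniform distribution and any distribution whose mean vector has Euclidean norm at least $z$.
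\end{fact}

\paragraph{The experiment.}
Fix a code. For $X\sim p$, let $Y$ be the list of the parts containing $X_1,\dots,X_d$. Let $B\in\{\pm1\}^{\ell\times d}$ be the matrix whose $i$th column is the name of $X_i$, completed to length $\ell$ by independent fair signs. Put
\[
\phi(z)=\min\{z^2,z\},\qquad w_j=\frac1j+\mathbf 1[j\in\{1,2,4,8,\dots\}],\qquad W=\sum_{j=1}^dw_j=O(\log(2d)).
\]
Draw $(Y,B)$ using one sample. Independently choose a uniform row $k$, a size $j\in\{1,\dots,d\}$ with probability $w_j/W$, and a uniform set $S$ of $j$ columns. The instance is the conditional distribution of $(B_{k,i})_{i\in S}$ given $Y$, the first $k-1$ rows, and the entries of row $k$ outside $S$. It is clean if it is uniform. Its value is $V=\phi(\|\mu\|)\le\sqrt d$, where $\mu$ is its mean vector.

The conditioning fixes a prefix of every column, so it restricts $X$ to a prefix set $T$. We can therefore sample the instance with one sample of $p_T$ and fresh fair signs.

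\begin{lem}\label{lem:chain}
For every code of depth $\ell$ we have $\Exp[V]\ge\tv(p,p^\cC)^2/(8\ell W)$.
\end{lem}

\begin{proof}
Reveal $Y$, and then the entries of $B$ row by row, taking the entries of each row in an independent uniformly random order. The \emph{transcript} consists of $Y$ and the positions and signs revealed. Let \emph{time $(k,j)$} be the moment at which $j\ge1$ entries of row $k$ remain, all earlier rows having been revealed. Let $\mu_{k,j}$ be the conditional mean vector of these entries given the transcript so far. It is distributed as $\mu$ in the experiment with these values of $k$ and $j$. So, writing $\Phi_{k,j}=\Exp[\phi(\|\mu_{k,j}\|)]$ and $A=\sum_{k,j}w_j\Phi_{k,j}$, we have $\Exp[V]=A/(\ell W)$.

Let $\tau$ be the first time at which $\|\mu_{k,j}\|>1$, and let $\tau=\infty$ if there is none. We compare three distributions over full transcripts. The first, $\sf P$, is the true one. In the second, $\sf U$, all signs are fair. The third, $\sf P'$, follows $\sf P$ before time $\tau$ and uses fair signs from time $\tau$ on. In all three, $Y$ and the orders have their true distribution. A full transcript determines $X$, and $\sf U$ is what we get when $X\sim p^\cC$. Hence
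\[
\Delta:=\tv(p,p^\cC)\le\tv({\sf P},{\sf U})\le\Pr[\tau<\infty]+\tv({\sf P'},{\sf U}).
\]

The divergence of a sign with mean $t$ from a fair sign is at most $t^2$. At time $(k,j)$ the next position is uniform among $j$ positions. Before time $\tau$ the processes $\sf P$ and $\sf P'$ agree and $\|\mu_{k,j}\|^2=\phi(\|\mu_{k,j}\|)$. By the chain rule,
\[
\KL({\sf P'}\,\|\,{\sf U})\le\sum_{k,j}\frac1j\,\Exp\big[\|\mu_{k,j}\|^2\cdot\mathbf 1[(k,j)\mbox{ is before }\tau]\big]\le A.
\]
Pinsker's inequality now gives $\tv({\sf P'},{\sf U})\le\sqrt{A/2}$.

Next, condition on a transcript up to time $(k,j)$ for which $\tau=(k,j)$. Let $j^*$ be the largest power of $2$ that is at most $j$. The set $S^*$ of positions remaining at time $(k,j^*)$ is a uniform subset of size $j^*$ of the $j$ current ones. Given $S^*$, the expectation of $\mu_{k,j^*}$ is the restriction of $\mu_{k,j}$ to $S^*$. With $e=\mu_{k,j}/\|\mu_{k,j}\|$ we get
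\[
\Exp\|\mu_{k,j^*}\|\ge\Exp\big\langle\mu_{k,j^*},e|_{S^*}\big\rangle=\frac{j^*}{j}\|\mu_{k,j}\|>\frac12 .
\]
Since $\phi(z)\ge z-1/4$, the conditional expectation of $\phi(\|\mu_{k,j^*}\|)$ is at least $1/4$. The events $\tau=(k,j)$ are disjoint, so
\[
\Phi_{k,j^*}\ge\frac14\sum_{j^*\le j<2j^*}\Pr[\tau=(k,j)].
\]
Summing over $k$ and over the powers $j^*$ of $2$ gives $\Pr[\tau<\infty]\le4A$.

Thus $\Delta\le4A+\sqrt{A/2}$. If $A<\Delta^2/8$, the right side would be less than $\Delta^2/2+\Delta/4\le\Delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Draw a fresh code for every experiment, and apply Lemma~\ref{lem:levin} with $M=\sqrt d$ and $\eta=\gamma^2/(8\ell W)$. For a threshold $a$, the procedure is that of Fact~\ref{fact:mean} with $z=\phi^{-1}(a)$; if $z>\sqrt j$ it simply accepts. It uses $O(\sqrt d/a)$ samples, and by discarding surplus samples we make this number depend only on $a$ and $d$. Then $q$ depends only on $d$, $\ell$ and $\gamma$. The first claim follows from Lemma~\ref{lem:chain} and Jensen's inequality.

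For the second claim, note that under $p'$ every instance is clean, so $p'$ is accepted with probability at least $0.9$. Let $\xi=\tv(p,p')$ and fix all the coins of the test. In each experiment, the code, $k$ and $S$ determine a partition of $[n]^d$ into prefix sets. The test draws $X$, and then a fixed number $s$ of samples conditioned on the set $T$ that contains $X$. Define conditional distributions on sets of probability zero arbitrarily. Then
\[
\sum_Tp(T)\,\|p_T-p'_T\|_1\le\|p-p'\|_1+\sum_T|p'(T)-p(T)|\le4\xi .
\]
So replacing $p_T$ by $p'_T$ changes the joint distribution of these $s+1$ samples by at most $2s\xi$ in total variation. Drawing $X$ from $p'$ instead of $p$ changes it by at most a further $\xi$. The experiments are independent, so the acceptance probabilities under $p$ and $p'$ differ by at most $2q\xi$.
\end{proof}

\subsection{Testing Monotonicity across the Cells}\label{sub:coarse}

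\begin{lem}\label{lem:coarse}
There is a test, using $\tilde O(d(r+1)^2/\eps^2)$ box samples, that accepts with probability at least $0.9$ if $p$ is monotone, and rejects with probability at least $0.9$ if $\bar p$ is $\eps/2$-far from monotone.
\end{lem}

\paragraph{From the grid to lines.}
Let $\cM_i$ be the closed convex cone of real functions on $[n]^d$ that are non-increasing in coordinate $i$, so that $\cM=\bigcap_i\cM_i$ is the cone of monotone functions. We write $\dist$ for Euclidean distance.

\begin{lem}\label{lem:tensor}
Every $g:[n]^d\to\mathbb R$ satisfies $\dist(g,\cM)^2\le\sum_{i=1}^d\dist(g,\cM_i)^2$.
\end{lem}

\begin{proof}
Let $\Pi_i$ be the Euclidean projection onto $\cM_i$, and for a function $h$ let $\rho_i=h-\Pi_ih$. As for any closed convex set, $\Pi_i$ does not increase distances, and $F_i(h)=\dist(h,\cM_i)^2$ is convex and differentiable with gradient $2\rho_i$.

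The map $\Pi_j$ acts separately on each line in direction $j$. On a line it is isotonic regression, which sends $f$ to the function
\[
x\mapsto\min_{a\le x}\ \max_{b\ge x}\ \frac{f(a)+\dots+f(b)}{b-a+1}
\]
(see~\cite{RWD}). This formula preserves the pointwise order between functions. Applying this to parallel lines shows that $\Pi_j$ maps $\cM_i$ into $\cM_i$ for $i\ne j$. Therefore
\[
F_i(h-\rho_j)=F_i(\Pi_jh)\le\|\Pi_jh-\Pi_j\Pi_ih\|^2\le F_i(h).
\]
By convexity, $F_i(h-\rho_j)\ge F_i(h)-2\langle\rho_i,\rho_j\rangle$, and hence $\langle\rho_i,\rho_j\rangle\ge0$. For $F=\sum_iF_i$ this gives $\|\nabla F\|^2=4\|\sum_i\rho_i\|^2\ge4F$. In other words, $\|\nabla\sqrt F\|\ge1$ wherever $F>0$.

Fix $\lambda\in(0,1)$, and let $h$ minimize $\sqrt{F(h)}+\lambda\|h-g\|$. A minimizer exists because this function is continuous and tends to infinity with $\|h\|$. If $F(h)>0$, a short step against the gradient of $\sqrt F$ would decrease the function. So $F(h)=0$, that is, $h\in\cM$. Comparing with the value at $g$ gives $\lambda\|h-g\|\le\sqrt{F(g)}$. Now let $\lambda\to1$.
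\end{proof}

\begin{lem}\label{lem:sqrt}
Every distribution $p'$ is within total variation distance $\dist(\sqrt{p'},\cM)$ of a monotone distribution.
\end{lem}

\begin{proof}
Let $g=\sqrt{p'}$, a unit vector, and let $g^*$ be its projection onto $\cM$. We have $g^*\ge0$, since otherwise its positive part would be closer to $g$. Also $g^*\ne0$, since a small positive constant is closer to $g$ than $0$ is. Let $u=g^*/\|g^*\|$, so that $u^2$ is a monotone distribution. By Cauchy--Schwarz,
\[
\tv(p',u^2)\le\tfrac12\|g-u\|\cdot\|g+u\|=\sqrt{1-\langle g,u\rangle^2}.
\]
This is the distance from $g$ to the line spanned by $u$, and that line contains $g^*$.
\end{proof}

\paragraph{From lines to adjacent intervals.}
For $0\le k\le r$, a \emph{block of rank $k$} is a union of $2^k$ consecutive cells, the first of which has a number divisible by $2^k$. A block lies inside one $G_j$, so its cells have equal length. A \emph{pair} $P=(I,J)$ consists of two blocks whose ranks differ by at most $1$, where $J$ begins immediately after $I$ ends. The \emph{rank} of the pair is the smaller of the two ranks, its \emph{center} is the number of the first cell of $J$, and $|P|=|I|+|J|$.

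We record two properties. First, $1/2\le|J|/|I|\le4$. Second, each point lies in $I\cup J$ for at most $\Lambda=6(r+1)$ pairs. Indeed, it lies in at most $r+1$ blocks, and each block has at most three partners on each side.

\begin{lem}\label{lem:line}
Let $f:[n]\to[0,\infty)$ be constant on each cell, and write $f(I)=\sum_{x\in I}f(x)$. For a pair $P=(I,J)$ let
\[
v_P=\Big(\sqrt{f(J)/|J|}-\sqrt{f(I)/|I|}\Big)_+ .
\]
Then there is a non-increasing $g^*$ with $\|\sqrt f-g^*\|^2=O(r+1)\cdot\sum_P|P|\,v_P^2$.
\end{lem}

\begin{proof}
We give each pair a neighborhood $N(P)\subseteq[n]$. If $P$ has rank $k<r$, then $N(P)$ is the union of the cells whose numbers are within $6\cdot2^k$ of its center. If $P=(I,J)$ has rank $r$, then $N(P)=\{0,\dots,\max J\}$. Let $g=\sqrt f$ and $h(x)=\sum_{P:\,x\in N(P)}v_P$. We claim that
\begin{equation}\label{eq:viol}
g(y)-g(x)\le h(x)+h(y)\qquad\mbox{for all }x\le y .
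\end{equation}

Let $x$ and $y$ lie in cells number $a$ and $b$. We tile the cells $a,\dots,b$ by blocks, in stages $k=0,1,\dots$. At the start of stage $k$, the untiled region is a non-empty union of consecutive blocks of rank $k$. If $k=r$, or if there are at most four of these blocks, we make them all tiles and stop. Otherwise we take one or two of them from each end as tiles, choosing the numbers so that what remains is a union of blocks of rank $k+1$. The remainder is non-empty, as there were at least five blocks.

The first tile is cell $a$, the last is cell $b$, and every two consecutive tiles form a pair. By telescoping, $g(y)-g(x)$ is at most the sum of $v_P$ over these pairs. Those of rank $r$ have $x\in N(P)$. Now consider one of rank $k<r$. Its center is at an end of a tile of rank $k$. The stages before $k$ removed fewer than $2\cdot2^k$ cells from each side, and stage $k$ creates at most four tiles. So the center is within $6\cdot2^k$ of $a$ or of $b$, and $N(P)$ contains $x$ or $y$. This proves~\eqref{eq:viol}.

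Define $g^*(x)=\max_{y\ge x}(g(y)-h(y))$. This function is non-increasing, and~\eqref{eq:viol} gives $g-h\le g^*\le g+h$. It remains to bound $\|h\|$. Write $h=h_1+h_2$, where $h_1$ collects the pairs of rank less than $r$ and $h_2$ those of rank $r$.

The center of a pair of rank $k<r$ is a multiple of $2^k$, and at most three pairs of that rank share a center. So each point is in at most $39$ neighborhoods of that rank. Such a neighborhood has at most $13\cdot2^k$ cells. Their numbers are within $3R$ of the center, so each is at most $8$ times as long as a cell of $J$. Hence $|N(P)|\le104|P|$, and by Cauchy--Schwarz,
\[
\|h_1\|^2\le39r\sum_{P\ {\rm of\ rank}\ <r}|N(P)|\,v_P^2=O(r)\cdot\sum_P|P|\,v_P^2 .
\]
The pairs of rank $r$ are $P_j=(G_{j-1},G_j)$. Their neighborhoods are nested, with $|N(P_j)|=2^jR\le2|P_j|$. Putting $u_j=v_{P_j}\sqrt{2^jR}$, we obtain
\[
\|h_2\|^2=\sum_{j,j'}2^{-|j-j'|/2}u_ju_{j'}\le6\sum_ju_j^2\le12\sum_j|P_j|\,v_{P_j}^2 .\qedhere
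\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coarse}]
The experiment draws $X\sim p$ and a uniform coordinate $i$. It then selects at most one pair $P=(I,J)$ with $X_i\in I\cup J$, each such pair having probability $1/\Lambda$. If none is selected, the instance is clean and has value $0$. Otherwise, let $D$ be the product of the cells containing the other coordinates of $X$. Let $T$ be the box that is $I\cup J$ in coordinate $i$ and $D$ in the others, and put
\[
\alpha=\Pr_{X'\sim p_T}[X'_i\in J],\qquad\beta=|J|/|P|\in[1/3,4/5],\qquad V=(\alpha-\beta)_+^2 .
\]
The instance is clean if $\alpha\le\beta$, which always holds when $p$ is monotone. Since $\beta$ is known, $O(1/a)$ samples of $p_T$ distinguish a clean instance from one with $V\ge a$, by Hoeffding's inequality.

A given triple $(i,D,P)$ is selected with probability $p(T)/(d\Lambda)$. On each of the $|D|$ lines in direction $i$ through $D$, the distribution $\bar p$ restricts to the same function $f$, which is constant on cells. If $p(T)=0$, then $v_P=0$ for this $f$. Otherwise $|D|f(J)=\alpha p(T)$ and $|D|f(I)=(1-\alpha)p(T)$, so
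\[
|D|\,|P|\,v_P^2=p(T)\left(\sqrt{\frac\alpha\beta}-\sqrt{\frac{1-\alpha}{1-\beta}}\right)_+^2
\le p(T)\left(\frac{\alpha-\beta}{\beta(1-\beta)}\right)_+^2\le40\,p(T)\,V .
\]
Here we used that $\sqrt s-\sqrt t\le s-t$ when $s\ge1\ge t\ge0$. Apply Lemma~\ref{lem:line} to every line, and sum over the lines and the directions. This gives
\[
\sum_i\dist(\sqrt{\bar p},\cM_i)^2=O(r+1)\cdot d\Lambda\cdot\Exp[V].
\]
If $\bar p$ is $\eps/2$-far from monotone, the left side is at least $\eps^2/4$, by Lemmas~\ref{lem:tensor} and~\ref{lem:sqrt}. Hence $\Exp[V]=\Omega(\eps^2/(d(r+1)^2))$, and Lemma~\ref{lem:levin} with $M=1$ completes the proof.
\end{proof}

\subsection{The Tester}\label{sub:tester}

\paragraph{Item~\ref{it:ub}.}
Let $\cC$ be the fixed code of depth $\log n$ whose parts are the cells. The name of an element is the binary expansion of its position in its cell, most significant digit first. The prefix sets of this code are boxes, and $p^\cC=\bar p$. Let $q=\tilde O(\sqrt d\log n/\eps^2)$ be the number of samples in Lemma~\ref{lem:flat} for $\gamma=\eps/2$. Since $q$ does not depend on $R$, we may let $R$ be the least power of $2$ that is at least $20dq$. The tester runs the tests of Lemmas~\ref{lem:flat} and~\ref{lem:coarse}, and accepts if both accept.

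If $p$ is monotone, then $2q\cdot\tv(p,\bar p)\le0.1$ by Lemma~\ref{lem:birge}. Taking $p'=\bar p$ in Lemma~\ref{lem:flat}, we see that the first test accepts with probability at least $0.8$. So both accept with probability at least $0.7$.

If $p$ is $\eps$-far from monotone, then either $\tv(p,\bar p)\ge\eps/2$ or $\bar p$ is $\eps/2$-far from monotone. In each case one of the tests rejects with probability at least $0.9$.

Finally, $r=O(\log(2dq))$, so the total number of samples is $\tilde O((\sqrt d\log n+d)/\eps^2)$. \qed

\subsection{Lower Bounds}\label{sub:lb}

\paragraph{Item~\ref{it:lbd}.}
It is proved in~\cite{CCRSW} that testing monotonicity of distributions over the $d$-dimensional hypercube requires $\tilde\Omega(d/\eps^2)$ adaptive samples conditioned on subcubes. For $n=2$, every non-empty product set is a subcube. The claim for all $n$ follows from our observation on the side length. \qed

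\paragraph{Item~\ref{it:lbn}.}
By the same observation, we may assume that $n=4^L$ with $L\ge1$. We view $[n]$ as the leaves, from left to right, of a complete $4$-ary tree, and identify a node with the interval of leaves below it. Let $\eps\le1/768$ and
\[
\delta=\frac{384\,\eps}{\sqrt{dL}}\le\frac12 .
\]
Assign a sign $\theta_{i,u}\in\{\pm1\}$ to every coordinate $i$ and internal node $u$. Under the distribution $p_\theta$ the coordinates are independent. Coordinate $i$ is generated by walking down from the root. At a node $u$ the walk makes a \emph{toss}, which selects among the four children with probabilities
\[
\tfrac14\big(1,\ 1+\delta\theta_{i,u},\ 1-\delta\theta_{i,u},\ 1\big).
\]
The uniform distribution is monotone, so Item~\ref{it:lbn} follows from the next two lemmas.

\begin{lem}\label{lem:far}
For every $\theta$, the distribution $p_\theta$ is $\eps$-far from monotone.
\end{lem}

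\begin{proof}
Call the outer children of a node \emph{first} and \emph{last}, and call its middle children \emph{heavy} and \emph{light} according to their probabilities. Recording the types of the children along the $d$ paths identifies $[n]^d$ with the strings of $K=dL$ types. Under $p_\theta$ the types are independent. Let $Z$ be the number of heavy types minus the number of first types.

Changing one type from first to heavy increases one coordinate of the point and leaves the others unchanged. So it cannot increase the probability under a monotone distribution $\nu$. Fix the positions of the light types and of the last types. The remaining $t$ positions form a Boolean cube. The average of $\nu$ over the layer with $s$ heavy types is non-increasing in $s$, and layers $s$ and $t-s$ have the same size. Summing over the cubes gives $\nu(Z>0)\le\nu(Z<0)$.

Under $p_\theta$, exchanging all the first and heavy types negates $Z$ and multiplies the probability by $(1+\delta)^{-Z}$. Hence
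\[
p_\theta(Z>0)-p_\theta(Z<0)\ge p_\theta\big(Z\ge\sqrt K/2\big)\cdot\Big(1-(1+\delta)^{-\sqrt K/2}\Big).
\]
The variable $Z$ stochastically dominates the sum $Z_0$ of $K$ independent variables that equal $1,0,-1$ with probabilities $1/4,1/2,1/4$. We have $\Exp[Z_0^2]=K/2$ and $\Exp[Z_0^4]\le3K^2/4$. The Paley--Zygmund inequality gives $\Pr[Z_0^2\ge K/4]\ge1/12$, so by symmetry the first factor is at least $1/24$. Since $\delta\sqrt K\le1/2$, the second factor is at least $1-e^{-\delta\sqrt K/4}\ge\delta\sqrt K/8$. It follows that $2\tv(p_\theta,\nu)\ge\delta\sqrt K/192=2\eps$.
\end{proof}

\begin{lem}\label{lem:indist}
An algorithm that accepts the uniform distribution and rejects every $p_\theta$, each with probability at least $2/3$, needs $\Omega(\sqrt d\,L/\eps^2)$ box samples.
\end{lem}

\begin{proof}
Suppose that the algorithm takes at most $q$ samples.

\smallskip\noindent\emph{From boxes to nodes.}
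A \emph{node sample} at $(i,u)$ is a walk from $u$ to a leaf in the tree of coordinate $i$. The coordinates are independent, so a box sample consists of an independent interval sample in each coordinate. We simulate each of these by node samples.

Fix a coordinate, with marginal distribution $\pi$, and an interval $I$. Let $s<4|I|$ be the least power of $4$ that is at least $|I|$. Then $I$ meets one or two nodes of size $s$. If it meets only one, we take node samples there until the leaf is in $I$.

Otherwise $I$ meets two adjacent nodes $u_1,u_2$. Let $u$ be their lowest common ancestor, and let $c_b$ be the child of $u$ that contains $u_b$. The path from $c_1$ to $u_1$ uses only last children, the path from $c_2$ to $u_2$ uses only first children, and the two have equal length. Therefore
\[
\pi(u_1)/\pi(c_1)=\pi(u_2)/\pi(c_2).
\]
We repeat the following trial until it succeeds. Take a node sample at $u$. If it falls in $c_b$ for some $b\in\{1,2\}$, take a node sample at $u_b$, and output it if it is in $I$. A trial outputs a given $x\in I\cap u_b$ with probability $\frac{\pi(c_b)}{\pi(u)}\cdot\frac{\pi(x)}{\pi(u_b)}$. This is proportional to $\pi(x)$, so the simulation is exact.

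Under the uniform distribution, in both cases, a trial uses at most two node samples and succeeds with probability at least $1/16$, whatever happened before. So the number $M_i$ of node samples in coordinate $i$ is dominated by twice a sum of $q$ independent geometric variables of mean $16$. Under the uniform distribution we thus have
\begin{equation}\label{eq:M}
\Exp[M_i]=O(q)\qquad\mbox{and}\qquad\Exp[M_i^2]=O(q^2).
\end{equation}
On each of the finitely many inputs the simulation ends with probability $1$. We cut it off after a fixed number of node samples, chosen so large that this happens with probability at most $1/100$ on each input. The bounds~\eqref{eq:M} remain valid.

The transcript consists of the algorithm's coins and the outcomes of all the tosses. Let ${\sf P}_0$ be its distribution under the uniform input, and let ${\sf P}_1$ be its distribution under $p_\theta$ for a uniformly random $\theta$. Then $\tv({\sf P}_0,{\sf P}_1)\ge0.3$, so $\KL({\sf P}_0\|{\sf P}_1)\ge0.18$ by Pinsker's inequality. From now on all expectations are under ${\sf P}_0$.

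\smallskip\noindent\emph{The contribution of one node.}
Fix $(i,u)$, and let $N=N_{i,u}$ be the total number of tosses made there. Let $S_t$ be the number of second children minus the number of third children among the first $t$ of these tosses. The likelihood of a partial transcript is a product of factors, each depending on a single sign. So under ${\sf P}_1$, at a moment when $t$ tosses have been made at $(i,u)$, the posterior mean of $\theta_{i,u}$ is
\[
m=\tanh(\lambda S_t),\qquad\mbox{where}\quad\lambda=\tfrac12\ln\tfrac{1+\delta}{1-\delta}\le2\delta .
\]
The next toss there has conditional distribution $\frac14(1,1+\delta m,1-\delta m,1)$. The divergence of the uniform toss from it is $-\frac14\ln(1-\delta^2m^2)\le2\delta^4S_t^2$. By the chain rule,
\begin{equation}\label{eq:KL}
\KL({\sf P}_0\|{\sf P}_1)\le2\delta^4\sum_{i,u}A_{i,u},\qquad\mbox{where}\quad A_{i,u}=\Exp\Big[\sum_{t=0}^{N-1}S_t^2\Big].
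\end{equation}

Under ${\sf P}_0$, and given everything that precedes it, a toss at $(i,u)$ changes $S_t$ by $1,0,-1$ with probabilities $1/4,1/2,1/4$. It therefore increases $S_t^4$ by $3S_t^2+1/2$ in expectation, and increases $tS_t^2$ by at least $S_t^2$ in expectation. The number of tosses is bounded, so we may sum these increments. With $A=A_{i,u}$ we get $\Exp[S_N^4]=3A+\Exp[N]/2$ and $\Exp[NS_N^2]\ge A$. By Cauchy--Schwarz and $N\le N^2$,
\[
A^2\le\Exp[N^2]\cdot\big(3A+\Exp[N^2]/2\big),
\]
which implies $A_{i,u}\le4\,\Exp[N_{i,u}^2]$.

\smallskip\noindent\emph{Summing over the nodes.}
The sum $\sum_uN_{i,u}^2$ counts, over all ordered pairs of node samples in coordinate $i$, the nodes at which both make a toss. A sample paired with itself contributes at most $L$. For two different samples, condition on everything that precedes the later one. The earlier walk visited at most one node at each depth. The later walk visits a given node $k$ levels below its starting point with probability at most $4^{-k}$. So they share at most $4/3$ nodes in expectation. By~\eqref{eq:M},
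\[
\Exp\Big[\sum_uN_{i,u}^2\Big]\le L\cdot\Exp[M_i]+\tfrac43\Exp[M_i^2]=O(Lq+q^2).
\]
Substituting into~\eqref{eq:KL}, we obtain
\[
0.18\le O\big(d\,\delta^4(Lq+q^2)\big)=O\left(\frac{\eps^4q}{dL}+\frac{\eps^4q^2}{dL^2}\right).
\]
If $q\le c\sqrt d\,L/\eps^2$, the right side is $O(c+c^2)$, which is impossible for a sufficiently small constant $c$.
\end{proof}

\paragraph{Item~\ref{it:unif}.}
By Lemma~\ref{lem:far}, every $p_\theta$ is $\eps$-far from uniform, so Lemma~\ref{lem:indist} gives the lower bound. For the upper bound, apply Lemma~\ref{lem:flat} with $\gamma=\eps$ to the code that has the single part $[n]$ in each coordinate, with binary expansions as names. Its prefix sets are boxes, and $p^\cC$ is the uniform distribution. \qed

\section{Product-Set Samples}\label{sec:prod}

The factor $\log n$ in Theorem~\ref{thm:box} comes from the number of scales inside a cell. With product sets we can compare two random points of a cell directly, and a single scale suffices.

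\begin{thm}\label{thm:prod}
For distributions over $[n]^d$ and testers that use product-set samples:
\begin{enumerate}
\item There is a monotonicity tester of complexity $\tilde O(d/\eps^2)$, with no dependence on $n$.
\item For $\eps\le\eps_0$, every monotonicity tester has complexity $\tilde\Omega(d/\eps^2)$.
\end{enumerate}
\end{thm}

\begin{proof}
The second item is Item~\ref{it:lbd} of Theorem~\ref{thm:box}. For the first, we define a random code $\cC$ of depth $1$. Choose $z_1,\dots,z_d\in[n]$ independently and uniformly. If $x_i$ lies in a cell of length $2^\kappa$, let $x_i'=x_i\oplus(z_i\bmod2^\kappa)$, where $\oplus$ is bitwise exclusive-or. Cells are dyadic intervals, so $x_i'$ is uniformly distributed in the cell of $x_i$. The parts in coordinate $i$ are the sets $\{x_i,x_i'\}$, of size one or two, with arbitrary names. Every part lies in a cell, so $\bar p^{\,\cC}=\bar p$.

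The map $x\mapsto x'$ is an involution of $[n]^d$, and $p^\cC(x)=p^\cC(x')$. Hence $\sum_x|p(x)-p(x')|\le2\|p-p^\cC\|_1$. On the other hand $\Exp[p(x')]=\bar p(x)$, so by Jensen's inequality the expectation of this sum is at least $\|p-\bar p\|_1$. Therefore
\[
\Exp_\cC[\tv(p,p^\cC)]\ge\tfrac12\tv(p,\bar p).
\]

Apply Lemma~\ref{lem:flat} to this code with $\gamma=\eps/4$. The resulting test uses $q=\tilde O(\sqrt d/\eps^2)$ product-set samples. It rejects with probability at least $0.9$ when $\tv(p,\bar p)\ge\eps/2$, and it accepts with probability at least $0.9-2q\cdot\tv(p,\bar p)$. These are the two properties used in Subsection~\ref{sub:tester}. So we again let $R$ be the least power of $2$ that is at least $20dq$, and combine this test with that of Lemma~\ref{lem:coarse}. Now $r=O(\log(2d/\eps))$, and the total number of samples is $\tilde O(d/\eps^2)$.
\end{proof}

\begin{thebibliography}{99}

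\bibitem{ADK} J.~Acharya, C.~Daskalakis and G.~Kamath. Optimal testing for properties of distributions. In \emph{NIPS}, 2015.

\bibitem{AFL} T.~Adar, E.~Fischer and A.~Levi. Improved bounds for high-dimensional equivalence and product testing using subcube queries. In \emph{RANDOM}, 2024. arXiv:2408.02347.

\bibitem{BKR} T.~Batu, R.~Kumar and R.~Rubinfeld. Sublinear algorithms for testing monotone and unimodal distributions. In \emph{STOC}, 2004.

\bibitem{BC} R.~Bhattacharyya and S.~Chakraborty. Property testing of joint distributions using conditional samples. \emph{ACM Transactions on Computation Theory}, 2018. arXiv:1702.01454.

\bibitem{Bir} L.~Birg\'e. On the risk of histograms for estimating decreasing densities. \emph{Annals of Statistics}, 1987.

\bibitem{Can} C.~L. Canonne. Big data on the rise? Testing monotonicity of distributions. In \emph{ICALP}, 2015. arXiv:1501.06783.

\bibitem{CCKLW} C.~L. Canonne, X.~Chen, G.~Kamath, A.~Levi and E.~Waingarten. Random restrictions of high-dimensional distributions and uniformity testing with subcube conditioning. In \emph{SODA}, 2021. arXiv:1911.07357.

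\bibitem{CRS} C.~L. Canonne, D.~Ron and R.~A. Servedio. Testing probability distributions using conditional samples. \emph{SIAM Journal on Computing}, 2015. arXiv:1211.2664.

\bibitem{CCRSW} D.~Chakrabarty, X.~Chen, S.~Ristic, C.~Seshadhri and E.~Waingarten. Monotonicity testing of high-dimensional distributions with subcube conditioning. In \emph{STOC}, 2025. arXiv:2502.16355.

\bibitem{CFGM} S.~Chakraborty, E.~Fischer, Y.~Goldhirsh and A.~Matsliah. On the power of conditional samples in distribution testing. \emph{SIAM Journal on Computing}, 2016. arXiv:1210.8338.

\bibitem{CM} X.~Chen and C.~Marcussen. Uniformity testing over hypergrids with subcube conditioning. In \emph{SODA}, 2024.

\bibitem{FF} Y.~Fei and R.~Ferreira Pinto Jr. On the spectral expansion of monotone subsets of the hypercube. arXiv:2505.02685, 2025.

\bibitem{Fer} R.~Ferreira Pinto Jr. Directed isoperimetry and monotonicity testing: A dynamical approach. In \emph{FOCS}, 2024. arXiv:2404.17882.

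\bibitem{Gol} O.~Goldreich. \emph{Introduction to Property Testing}. Cambridge University Press, 2017.

\bibitem{Nar} S.~Narayanan. On distribution testing in the conditional sampling model. arXiv:2007.09895, 2020.

\bibitem{RWD} T.~Robertson, F.~T. Wright and R.~L. Dykstra. \emph{Order Restricted Statistical Inference}. Wiley, 1988.

\bibitem{RT} D.~Ron and G.~Tsur. The power of an example: Hidden set size approximation using group queries and conditional sampling. \emph{ACM Transactions on Computation Theory}, 2016.

\end{thebibliography}

\end{document}
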